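# Gröbner bases and branching beyond supersolvability, and the conjectures on Stirling representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Almousa, Reiner and Sundaram found quadratic Gröbner bases and branching rules for the Koszul duals of the Orlik–Solomon and graded Varchenko–Gel'fand algebras of supersolvable matroids. We determine the exact scope of both theorems. In particular, the quadratic dual has a quadratic Gröbner basis if and only if the matroid is hypersolvable. For braid matroids we lift their branching rule from $S_{n-1}$ to $S_n$ and deduce their conjecture on equivariant injections. We also prove their three conjectures on the onset of representation stability, after correcting one boundary value. Finally, we show that their theorem on permutation modules for $n\le5$ extends to no larger $n$.

## 1. Introduction

### Notation

Let $\Bbbk$ be a field. We treat two cases together, distinguished by a sign $\epsilon$.

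- If $\epsilon=+1$, then $M$ is a simple matroid on $E$ and $A(M)$ is its Orlik–Solomon algebra.
- If $\epsilon=-1$, then $M$ is a simple oriented matroid on $E$ and $A(M)$ is its graded Varchenko–Gel'fand algebra.

A *line* is a flat of rank two. Let $\bar A(M)$ be the algebra defined by the quadratic relations of $A(M)$. It has generators $x_e$ ($e\in E$) with $x_e^2=0$ and $x_ax_b=-\epsilon x_bx_a$, and one relation

$$\pm x_ax_b\pm x_ax_c\pm x_bx_c=0 \tag{1}$$

for each collinear triple. Let $U(M)=\bar A(M)^!$ be its quadratic dual. When $A(M)$ is Koszul, $U(M)$ is its Koszul dual.

For homogeneous $p,q$, write $[p,q]=pq-\epsilon^{|p||q|}qp$. By [Ko] and [ARS, Thm. 8.6], $U(M)$ is the quotient of $\Bbbk\langle y_e:e\in E\rangle$ by the relations

$$r(j,L)=\sum_{k\in L\setminus j}c_{jk}[y_j,y_k]\qquad(L\text{ a line},\ j\in L).$$

Here $c_{jk}=1$ if $\epsilon=+1$, and $c_{jk}=\pm1$ is a chirotope of $L$ if $\epsilon=-1$. The only linear dependence among the relations of a line is $\sum_{j\in L}r(j,L)=0$. In characteristic zero, $U(M)$ is the enveloping algebra of the Lie (super)algebra $\mathcal L(M)$ spanned by iterated brackets of the $y_e$.

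For the braid matroid on $n$ strands we write $U^\epsilon(n)$ and $\mathcal L^\epsilon(n)$, often omitting $\epsilon$. The Hilbert series of $U(n)$ is $\prod_{k=1}^{n-1}(1-kt)^{-1}$. The $S_n$-modules $U(n)_i$ are the *Stirling representations of the second kind*.

Following Jambu and Papadima [JP], call $F\subsetneq E$ *solvable* if, with $X=E\setminus F$, two conditions hold.

- **(S1)** Every line meeting $X$ has exactly one point in $F$. For the line through $b,c\in X$, call this point $f(b,c)$.
- **(S2)** If $b,c,d\in X$ are not collinear, then the distinct points $f(b,c),f(c,d),f(b,d)$ are collinear.

Call $M$ *hypersolvable* if there is a chain $\varnothing=F_0\subsetneq\dots\subsetneq F_r=E$ with each $F_{q-1}$ solvable in $M|F_q$. Modular coatoms are solvable, so supersolvable matroids are hypersolvable. The converse fails, for example for two disjoint three-point lines in a plane.

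### Previous results

For supersolvable $M$, Almousa, Reiner and Sundaram [ARS] proved that the $r(j,L)$ form a Gröbner basis (Thm. 5.18), that certain power sums are not zero divisors (Thm. 5.21), and that the sequence (2) below is exact for the coatom of a modular flag (Thm. 7.1).

They showed that $U^+(n)_i$ and $U^-(n)_i$ are representation stable past $4i$ and $3i$. They proved stability of $\mathcal L^\pm(n)_i$ without a range. Other stability results for these Lie algebras are in [CEF] and, with a linear range, in [KM]. They also showed that all $U^+(n)_i$ with $n\le5$ are permutation modules (Thm. 11.15). Their paper states four conjectures: 10.13, 11.11, 11.14 and 12.3.

For $\epsilon=+1$, solvable subsets are characterized by a module factorization of $\bar A(M)$ [JP, Thm. 2.3]. Over $\mathbb Q$ they split $\mathcal L(M)$ as a semidirect product with free kernel [JP, GL]. The Orlik–Solomon ideal itself has a quadratic Gröbner basis exactly when $M$ is supersolvable [BZ, Pe]. Le, Lowen and McCullough recently showed that Koszulity does not imply supersolvability [LLM].

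### New results

**Theorem A.** *For either sign and any field, the defining ideal of $U(M)$ in $\Bbbk\langle y_e\rangle$ has a quadratic Gröbner basis for some monomial order if and only if $M$ is hypersolvable.*

*In that case the $r(j,L)$ form such a basis. The products $w_1\cdots w_r$, with $w_q$ a word in the letters indexed by $F_q\setminus F_{q-1}$, form a basis of $U(M)$. Moreover, $U(M)$ is a domain.*

For any $F\subsetneq E$, setting $y_j=0$ for $j\in X=E\setminus F$ defines a surjection $U(M)\to U(M|F)$. Write $\Bbbk X$ for the span of these $y_j$. Multiplication gives a complex

$$0\to U(M)_{d-1}\otimes\Bbbk X\to U(M)_d\to U(M|F)_d\to0, \tag{2}$$

which is equivariant for the automorphisms of $M$ that preserve $F$.

**Theorem B.** *For either sign, any field and any $M$, the following are equivalent: $F$ is solvable; (2) is exact for all $d\ge1$; (2) is exact for $d=2,3$.*

For $\epsilon=+1$ over $\mathbb Q$, the sufficiency statements in Theorems A and B follow from [JP, GL], and necessity in Theorem B is a dual counterpart of [JP, Thm. 2.3]. The main new points are necessity in Theorem A for both signs, and the whole oriented case beyond supersolvability.

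For braid matroids, (2) is only $S_{n-1}$-equivariant. The next theorem keeps the whole symmetric group. Let $V=\{c\in\Bbbk^n:\sum c_a=0\}$.

**Theorem C.** *Let $n\ge3$, with $n(n-2)\ne0$ in $\Bbbk$. For either sign there is a graded quotient algebra $\widetilde U(n)$ of $U(n)$ with exact sequences of $S_n$-modules*

$$0\to U(n)_{i-1}\otimes V\to U(n)_i\to\widetilde U(n)_i\to0, \tag{3}$$

*and $\widetilde U(n)\cong U(n-1)$ as algebras with $S_{n-1}$-action. In characteristic zero, for all $i\ge1$, there are $S_n$-equivariant injections*

$$U^-(n)_i\oplus U^-(n)_{i-1}\hookrightarrow U^-(n)_{i+1},\qquad U^+(n)_i\oplus\big(U^+(n)_{i-1}\otimes\Lambda^2V\big)\hookrightarrow U^+(n)_{i+1}.$$

The first injection strengthens Conjecture 12.3 of [ARS], which asks for $U^-(n)_i\hookrightarrow U^-(n)_{i+1}$. One must exclude $n=2$, where the trivial and sign representations alternate. For $\epsilon=-1$, the character identity behind (3) is Koszul dual to a factorization of Moseley, Proudfoot and Young [MPY]; see also [ER]. That factorization suggested our construction.

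The *onset* of a representation stable sequence is the least $N$ past which it is stable; see §5.

**Theorem D.** *Let $\operatorname{char}\Bbbk=0$.*

*(a) Let $A(n)$ be Koszul algebras with $S_n$-actions, and suppose that $A(n)_j$ is stable past $N_j$ for $1\le j\le i$. Then $A(n)^!_i$ is stable past $\max(iN_1,N_2,\dots,N_i)$. If the $A(n)$ are all commutative or all anticommutative, the same bound holds for the degree $i$ part of their holonomy Lie (super)algebras.*

*(b) The exact onsets are as follows, where $M_n$ is the unoriented uniform matroid of rank two on $n$ points.*

| Sequence | Onset |
|---|---|
| $U^+(n)_i$ | $4i$ for $i\ge1$ |
| $U^-(n)_i$ | $3i$ for $i\ge1$ |
| $\mathcal L^+(n)_i$ | $2i$ for $i\ge2$, and $4$ for $i=1$ |
| $\mathcal L^-(n)_i$ | $2i$ for $i\ge3$, and $3,6$ for $i=1,2$ |
| $\mathcal L(M_n)_i$ | $2i-1$ for $i\ge2$ |

Part (a) improves the bound $i\max_j(N_j/j)$ of [ARS, Cor. 10.6] and supplies a range for [ARS, Cor. 10.10]. Part (b) proves Conjectures 10.13, 11.11 and 11.14. The last of these needs one correction: the onset for $\mathcal L^+(n)_1$ is $4$, as the tables in [ARS] already indicate.

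**Theorem E.** *In characteristic zero, $U^+(n)_i$ is a permutation module for every $i$ if and only if $n\le5$. For each $n\ge6$ there are infinitely many $i$ such that no positive multiple of $U^+(n)_i$ is a permutation module.*

## 2. Proof of Theorem B

### Consequences of (S1)

Assume (S1), and let $T=\Bbbk\langle y_j:j\in X\rangle$. Every line either lies in $F$ or has exactly one point $i$ in $F$. In the second case $r(i,L)$ is redundant. Thus $U(M)$ is presented by the relations of $U(M|F)$ together with the remaining $r(j,L)$, which take the form

$$[y_i,y_j]=D_i(y_j):=\sum_{k\in X\setminus j,\ f(j,k)=i}\pm[y_j,y_k]\qquad(i\in F,\ j\in X). \tag{4}$$

Extend $D_i$ to $T$ by the rule $D_i(pq)=D_i(p)q+\epsilon^{|p|}pD_i(q)$. The operator $[y_i,-]$ obeys the same rule, so $[y_i,w]=D_i(w)$ holds in $U(M)$ for all $w\in T$.

For a line $L\subseteq F$ and $i\in L$, put

$$R_{i,L}=\sum_{k\in L\setminus i}c_{ik}(D_iD_k-\epsilon D_kD_i).$$

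This is an ordinary derivation of $T$. By the Jacobi identity, the image of $R_{i,L}(w)$ in $U(M)$ is $[r(i,L),w]=0$. Hence

$$R_{i,L}(T)\subseteq\ker\big(T\to U(M)\big). \tag{5}$$

### Solvability implies exactness

Suppose $F$ is solvable. We first show that $R_{i,L}=0$ on $T$. Fix $j\in X$ and set

$$X'=\{j\}\cup\{k\in X\setminus j:f(j,k)\in L\}.$$

For distinct $j,k,l\in X$, the points $f(j,k),f(k,l),f(j,l)$ are either all equal, or distinct and collinear. So if two of them lie on $L$, the third does too. It follows that, for $k\in X'$ and $l\in X\setminus k$,

$$l\in X'\iff f(k,l)\in L.$$

Therefore $M'=M|(L\cup X')$ has rank three, and each of its lines meets $L$. So $M'$ is supersolvable, with modular coatom $L$. The same equivalence shows that the $D_a$ with $a\in L$ preserve $T'=\Bbbk\langle y_k:k\in X'\rangle$ and restrict to the corresponding operators for $M'$.

The standard monomial basis of [ARS, Thm. 5.18] for $M'$ contains every word in the letters of $X'$. Thus $T'\to U(M')$ is injective, and (5) for $M'$ gives $R_{i,L}(y_j)=0$. Since $j$ was arbitrary, $R_{i,L}=0$.

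Now let the generators act on $T\otimes U(M|F)$ by

$$y_j(w\otimes u)=y_jw\otimes u,\qquad y_i(w\otimes u)=D_i(w)\otimes u+\epsilon^{|w|}w\otimes y_iu,$$

for $j\in X$ and $i\in F$. The relations (4) hold by the Leibniz rule. For $L\subseteq F$, the element $r(i,L)$ acts as $R_{i,L}\otimes1+1\otimes r(i,L)=0$, because the mixed terms cancel. So this defines a $U(M)$-module.

Multiplication $T\otimes U(M|F)\to U(M)$ is surjective by (4). It is injective because $wu\cdot(1\otimes1)=w\otimes u$. Reversing words preserves each relation up to sign, so multiplication in the other order is also a bijection:

$$U(M|F)\otimes T\xrightarrow{\ \sim\ }U(M). \tag{6}$$

Since $T=\Bbbk\oplus(T\otimes\Bbbk X)$, the sequence (2) is exact for all $d$.

### Exactness in degrees 2 and 3 implies solvability

Let $L$ be a line with $p$ points in $F$ and $q\ge1$ points in $X$, and put $\ell=p+q$. In degree two, the words in two distinct letters of $L$ span a direct summand of the complex (2). Its three terms have dimensions

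$$q(\ell-1),\qquad(\ell-1)^2,\qquad\max(p-1,0)^2.$$

Exactness gives $(\ell-1)(p-1)=\max(p-1,0)^2$, which forces $p=1$. This proves (S1).

Exactness in degrees two and three also makes $T_3\to U(M)_3$ injective. Suppose that (S2) fails for $b,c,d$. Let $L\subseteq F$ be the line through $a=f(b,c)$ and $a'=f(c,d)$, so that $f(b,d)\notin L$.

By (4), each $D_i$ preserves the ideal generated by any one variable. So the $D_i$ descend to the quotient $\Bbbk\langle y_b,y_c,y_d\rangle$ of $T$. On this quotient, $D_k=0$ for $k\in L\setminus\{a,a'\}$, and $D_{a'}(y_b)=0$. Hence $R_{a,L}(y_b)$ has image

$$\pm D_{a'}D_a(y_b)=\pm[y_b,[y_c,y_d]]\ne0.$$

By (5), this contradicts injectivity on $T_3$. ∎

## 3. Proof of Theorem A

### Sufficiency

Let $M$ be hypersolvable and put $E_q=F_q\setminus F_{q-1}$. Iterating (6) gives the stated basis $\{w_1\cdots w_r\}$.

Number $E$ compatibly with the chain. As in [ARS], order words by length and then lexicographically from the right, with $y_1\succ y_2\succ\cdots$. Let $i\in E_p$ and $j\in E_q$ with $p<q$. By (S1) at each step of the chain, the line $L$ through $i,j$ satisfies $L\setminus i\subseteq E_q$. So $r(j,L)$ has leading word $y_jy_i$. The words avoiding all these factors are exactly the $w_1\cdots w_r$. Since they form a basis, the relations form a Gröbner basis.

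To see that $U(M)$ is a domain, assume inductively that $U(M|F)$ is one, where $F=F_{r-1}$. By (6), each element is uniquely $u=\sum_wu_ww$, with $w$ a word in $T$ and $u_w\in U(M|F)$. Let $\sigma$ be the automorphism $v\mapsto\epsilon^{|v|}v$ of $U(M|F)$. By (4),

$$wv=\sigma^{|w|}(v)\,w+(\text{terms with longer words in }T).$$

Let $w,w'$ be the smallest words occurring in nonzero elements $u,u'$. The coefficient of $ww'$ in $uu'$ is then $u_w\,\sigma^{|w|}(u'_{w'})\neq0$.

### Necessity

Suppose there is a quadratic Gröbner basis for a monomial order $\prec$. Number $E$ so that $y_1\succ y_2\succ\cdots$. For $a\ne b$, let $\nu(a,b)$ be the least point of the line through $a,b$. Write $a\sim b$ if $\nu(a,b)\notin\{a,b\}$. In that case (1) gives

$$x_ax_b=\pm x_{\nu(a,b)}x_a\pm x_{\nu(a,b)}x_b. \tag{7}$$

Call $S\subseteq E$ *standard* if it contains no pair $a\sim b$. Let $x_S$ be the product of its variables in increasing order. As in Björner and Ziegler's analysis of broken circuits [BZ], the aim is to obtain the chain from $\sim$.

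**Step 1. The $x_S$ with $S$ standard are linearly independent in $\bar A(M)$.**

We use the duality of PBW bases (cf. [PP, Ch. 4]). The $r(j,L)$ with $j\ne m=\min L$ form a basis of the quadratic relations. The leading word of such an $r(j,L)$ is $y_jy_m$ or $y_my_j$, and it occurs in no other member of this basis. Let $\Delta$ be the digraph with an arc $a\to b$ for each leading word $y_ay_b$.

Take the orthogonal complement of these relations. If $a\to b$ is not an arc, we find that $x_ax_b$ is a combination in $\bar A(M)$ of products $x_cx_d$ with $c\to d$ an arc and $y_cy_d\succ y_ay_b$. There are finitely many words of each length, so rewriting terminates. Hence the products along walks in $\Delta$ span $\bar A(M)$.

The algebra $U(M)$ and its initial monomial algebra have the same Hilbert series. Both have quadratic Gröbner bases, so both are Koszul (see [ARS, Thm. 3.6]). Their duals therefore have the same Hilbert series as well. The dual of the monomial algebra has the walks in $\Delta$ as a basis. So the products along walks form a basis of $\bar A(M)$.

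On a standard set $S$, the digraph $\Delta$ induces a tournament, and every tournament has a Hamiltonian path. Thus the $x_S$ are, up to sign, distinct members of this basis.

**Step 2. If $b\sim c\sim d$ and $b\ne d$, then $b\sim d$.**

Whenever $b\sim c\sim d$, put $a=\nu(b,c)$ and $a'=\nu(c,d)$. By (1), both $x_ax_b$ and $x_{a'}x_d$ are multiples of $x_c$. Since $x_c^2=0$,

$$x_ax_{a'}x_bx_d=0. \tag{8}$$

Take a counterexample with $b+c+d$ minimal. The points $b,c,d$ are not collinear, since otherwise $b\sim d$. So $a,a',b,c,d$ are distinct.

We have $a\not\sim b$, $a'\not\sim d$ and $b\not\sim d$. Also $a\not\sim d$, since otherwise $(a,d,c)$ would be a smaller counterexample. Likewise $a'\not\sim b$. By (8) and Step 1, the set $\{a,a',b,d\}$ is not standard. Hence $a\sim a'$.

Let $p=\nu(a,a')$, which is smaller than all of $a,a',b,c,d$. By (7) and (8),

$$x_px_ax_bx_d=\pm x_px_{a'}x_bx_d.$$

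Since $p\not\sim a$ and $p\not\sim a'$, Step 1 forces $p\sim b$ or $p\sim d$. By symmetry, assume $p\sim b$. Minimality, applied in turn to $(p,b,c)$, $(p,c,d)$ and $(b,p,d)$, gives $p\sim c$, then $p\sim d$, then $b\sim d$. This is a contradiction.

**Step 3. Construction of the chain.**

By Step 2, the relation "$a=b$ or $a\sim b$" is an equivalence relation. List its classes $E_1,\dots,E_r$ in increasing order of their minima, and put $F_q=E_1\cup\dots\cup E_q$. For every line $L$, the set $L\setminus\min L$ lies in one class, and $\min L$ lies outside that class.

We prove the following by induction on $q$:

> $(H_q)$ For distinct $b,d\in E_q$, we have $\nu(b,d)\in F_{q-1}$.

Assume $(H_p)$ for all $p<q$. This has two consequences.

1. A line with two points in $F_{q-1}$ lies in $F_{q-1}$. Indeed, $L\setminus\min L\subseteq E_p$ for some $p<q$. The point $\min L$ lies in $F_{q-1}$ trivially if $|L|=2$, and by $(H_p)$ otherwise.
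2. Every monomial in the variables of $F_{q-1}$ is a combination of $x_S$ with $S\subseteq F_{q-1}$ standard. Indeed, (7) stays within $F_{q-1}$ and lowers the sum of the indices.

*Claim.* Let $b,c,d\in E_q$ be noncollinear. Suppose that $a=\nu(b,c)$ and $a'=\nu(c,d)$ lie in $F_{q-1}$. Then $a''=\nu(b,d)$ is collinear with $a,a'$, and so lies in $F_{q-1}$.

To prove this, put $w=x_ax_{a'}x_{a''}$ and note that $a''\notin E_q$. If $a''\in F_{q-1}$, apply consequence 2 to $w$. Otherwise $a''\notin F_q$, and we apply it to $x_ax_{a'}$. In both cases

$$w=\sum_S\gamma_Sx_S,$$

where each $S$ is standard and disjoint from $E_q$. By (7) and (8), $wx_b=\pm wx_d$. The sets $S\cup\{b\}$ and $S\cup\{d\}$ are all standard and distinct. So Step 1 gives $w=0$.

The product over an independent triple is nonzero in $A(M)$. Indeed, it belongs to the no-broken-circuit basis [ARS, Thm. 5.9] for any order that lists the triple first. Hence the distinct points $a,a',a''$ are collinear, which proves the claim.

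Now take $c=\min E_q$. For $b\in E_q\setminus c$ we have $\nu(b,c)<c$, so $\nu(b,c)\in F_{q-1}$. For distinct $b,d\in E_q\setminus c$, either $b,c,d$ are collinear and $\nu(b,d)=\nu(b,c)$, or the claim applies. This proves $(H_q)$.

Consequence 1 and $(H_q)$ give (S1) for $F_{q-1}$ in $M|F_q$, with $f=\nu$. The claim now applies to every noncollinear triple in $E_q$ and gives (S2). So $M$ is hypersolvable. ∎

## 4. Proof of Theorem C

The algebra $U=U(n)$ has generators $y_{ab}=\epsilon y_{ba}$ for $a\ne b$, and $S_n$ permutes the indices. For distinct indices, its relations are

$$[y_{ab},y_{cd}]=0,\qquad[y_{ab}+y_{ac},y_{bc}]=0. \tag{9}$$

Put $z_a=\sum_{b\ne a}y_{ab}$, and map $V\to U_1$ equivariantly by $c\mapsto\sum c_az_a$.

For $a<n$, the coefficient of $y_{an}$ in the image of $c$ is $c_a+\epsilon c_n$. If all these coefficients vanish, then

$$0=\sum_ac_a=(1-\epsilon(n-1))c_n.$$

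The scalar is $2-n$ or $n$, so $c=0$. We may therefore identify $V$ with its image, and

$$U_1=U(n-1)_1\oplus V. \tag{10}$$

By (9), $[z_a,y_{bc}]=0$ whenever $a\notin\{b,c\}$. Expanding $z_b$ then gives

$$[z_a,z_b]=[z_a,y_{ba}]\qquad(a\ne b).$$

Let $s=\sum_az_a$. If $\epsilon=-1$, then $s=0$. If $\epsilon=+1$, then $s$ is central, since $[s,y_{ab}]=[z_a,z_b]+[z_b,z_a]=0$. In both cases the elements $v_a=z_a-s/n$ span $V$ and satisfy

$$[v_a,y_{bc}]=0\quad(a\notin\{b,c\}),\qquad[v_a,y_{ba}]=[v_a,v_b].$$

Hence $VU_1\subseteq U_1V$, so $UV$ is a two-sided, $S_n$-stable ideal. Set $\widetilde U=U/UV$.

By (10), the algebra map $U(n-1)\to\widetilde U$ is surjective. Multiplication $U_{i-1}\otimes V\to(UV)_i$ is also surjective. Therefore

$$\dim U_i\le\dim U(n-1)_i+(n-1)\dim U_{i-1}.$$

The Hilbert series shows that equality holds. So both surjections are bijections, which proves (3).

Now let $\operatorname{char}\Bbbk=0$ and $i\ge1$. Applying (3) twice gives

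$$U_{i-1}\otimes V\otimes V\hookrightarrow U_{i+1}.$$

Since $U$ is generated in degree one, $U_i$ is a quotient of $U_{i-1}\otimes U_1$, and hence isomorphic to a direct summand of it. So any embedding $U_1\oplus W\hookrightarrow V\otimes V$ yields

$$U_i\oplus(U_{i-1}\otimes W)\hookrightarrow U_{i+1}.$$

We have $V\otimes V=\operatorname{Sym}^2V\oplus\Lambda^2V$. Here $\operatorname{Sym}^2V$ is the permutation module on two-element subsets, which contains $\mathbf 1\oplus V$ for $n\ge3$.

- If $\epsilon=+1$, then $U_1\cong\operatorname{Sym}^2V$. Take $W=\Lambda^2V$.
- If $\epsilon=-1$, then $U_1\cong\Lambda^2\Bbbk^n\cong V\oplus\Lambda^2V$. Take $W=\mathbf 1$. ∎

## 5. Proof of Theorem D

From now on $\operatorname{char}\Bbbk=0$. For a partition $\lambda$ and $n\ge|\lambda|+\lambda_1$, put $\lambda[n]=(n-|\lambda|,\lambda_1,\lambda_2,\dots)$. A sequence of $S_n$-modules is *stable past $N$* if

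$$W(n)\cong\bigoplus_\lambda\big(S^{\lambda[n]}\big)^{\oplus c_\lambda}\quad\text{for all }n\ge N,$$

where the sum is finite, the $c_\lambda$ do not depend on $n$, and $|\lambda|+\lambda_1\le N$ whenever $c_\lambda\ne0$.

Call $\max\{|\lambda|+\lambda_1:c_\lambda\ne0\}$ the *width* of the sequence. The width is at most the onset. It cannot increase on passing to a stable sequence of submodules.

We use three known facts.

- **(F1)** [BOR; ARS, Lemma 10.4] The tensor product of sequences stable past $N$ and $N'$ is stable past $N+N'$.
- **(F2)** (Pieri's rule; [HR, Lemma 2.2].) Suppose $W(n)=\bigoplus_{m\le n}\operatorname{Ind}_{S_m\times S_{n-m}}^{S_n}(B_m\boxtimes\mathbf 1)$, with finitely many nonzero $S_m$-modules $B_m$. Then the onset is $\max\{m+\mu_1:S^\mu\subseteq B_m\}$. For each such $\mu$, the module $S^{\mu[n]}$ occurs in $W(n)$ for large $n$.
- **(F3)** [Kl] Let $\mathrm{Lie}_i$ be the multilinear part of the free Lie algebra on $i$ letters. For $i\ge2$ it contains $S^{(i-1,1)}$ but not $S^{(i)}$. For $i\ge3$ the same holds for $\mathrm{Lie}_i\otimes\mathrm{sgn}$.

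Let $m_j(g)$ be the number of $j$-cycles of $g$. Say that $W$ is *polynomial past $N$* if a single polynomial in $m_1,m_2,\dots$ gives its character for all $n\ge N$. This property is preserved by sums, differences and tensor products. It is also preserved by Schur functors, because $m_j(g^d)$ is a fixed linear combination of the $m_k(g)$.

**Lemma.** *If $W$ is polynomial past $N$, then it is stable past the maximum of $N$ and its width.*

*Proof.* For each $\lambda$ there is a polynomial $q_\lambda$ giving the character of $S^{\lambda[n]}$ for all $n\ge|\lambda|+\lambda_1$ [Mac, I.7, Ex. 14]. It has degree $|\lambda|$ when $\deg m_j=j$. The $q_\lambda$ are linearly independent, so by counting they form a basis of the polynomial ring.

Expand the polynomial of $W$ as $\sum c_\lambda q_\lambda$. For large $n$, the $c_\lambda$ are the multiplicities in $W(n)$. The expansion remains a decomposition into irreducible characters whenever $n\ge N$ and $n\ge|\lambda|+\lambda_1$ for all $c_\lambda\ne0$. ∎

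### Part (a)

Put $N=\max(N_1,\dots,N_i)$. Koszul duality expresses the character of $A(n)^!_j$ as a universal polynomial in those of $A(n)_1,\dots,A(n)_j$ [ARS, Cor. 2.14]. So $A(n)^!_j$ is polynomial past $N$ for $j\le i$.

The Poincaré–Birkhoff–Witt theorem expresses the class of the Lie component $\mathcal L_j$ as $[A^!_j]$ minus a sum of products of symmetric and exterior powers of the $\mathcal L_k$ with $k<j$. By induction, $\mathcal L_i$ is also polynomial past $N$.

All $S_n$-modules are semisimple and self-dual. So both $A(n)^!_i$ and $\mathcal L_i$ embed in $A(n)_1^{\otimes i}$. By (F1), their widths are at most $iN_1$. The lemma finishes the proof.

### Part (b): the algebras $U^\pm(n)$

The *support* of a word in the $y_{ab}$ is the set of indices occurring in it. The relations (9) are homogeneous for support. So $U(n)_i$ and $\mathcal L(n)_i$ have the form in (F2), with $B_m$ the component of support $\{1,\dots,m\}$.

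The upper bounds $4i$ and $3i$ are [ARS, Cor. 11.9]. For the lower bounds, consider $B_{2i}$ for $U(n)_i$. Its words are ordered perfect matchings, and only the first relation in (9) applies to them.

If $\epsilon=+1$, then $B_{2i}$ is the permutation module on perfect matchings. It contains $S^{(2i)}$, so the onset is at least $4i$.

If $\epsilon=-1$, then $B_{2i}$ is the multilinear weight space of $\Lambda^i(\Lambda^2\Bbbk^{2i})$. This $GL_{2i}$-module contains the highest weight vector

$$(e_1\wedge e_2)\wedge(e_1\wedge e_3)\wedge\dots\wedge(e_1\wedge e_{i+1}),$$

of weight $(i,1^i)$. By Schur–Weyl duality, $B_{2i}$ contains $S^{(i,1^i)}$. So the onset is at least $3i$.

### Part (b): the Lie algebras $\mathcal L^\pm(n)$

For $i=1$ we have $\mathcal L(n)_1=U(n)_1$, so assume $i\ge2$. Equations (4) and (6) give the classical splitting

$$\mathcal L(m)=\mathcal L(m-1)\oplus\mathcal F,$$

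where $\mathcal F$ is the free Lie (super)algebra on $y_{1m},\dots,y_{m-1,m}$. Thus $B_m$ is spanned by the degree $i$ brackets in $\mathcal F$ that involve all $m-1$ generators.

It follows that $B_m=0$ for $m>i+1$. Moreover, the restriction of $B_{i+1}$ to $S_i$ is $\mathrm{Lie}_i$ if $\epsilon=+1$, and $\mathrm{Lie}_i\otimes\mathrm{sgn}$ if $\epsilon=-1$. The modules $B_m$ with $m\le i$ contribute at most $2i$ to the maximum in (F2).

Suppose $(\epsilon,i)\ne(-1,2)$. By (F3), the restriction of $B_{i+1}$ contains $S^{(i-1,1)}$ but not $S^{(i)}$. By Young's branching rule, the longest first row among the constituents of $B_{i+1}$ has length exactly $i-1$. So the onset is $(i+1)+(i-1)=2i$.

If $(\epsilon,i)=(-1,2)$, then $B_3$ is one-dimensional with trivial restriction to $S_2$. It is therefore trivial, and the onset is $6$.

### Part (b): rank two

The relations of $U(M_n)$ say exactly that $\sum_jy_j$ is central. So for $i\ge2$ we have $\mathcal L(M_n)_i=\mathbb L_i(V)$, the degree $i$ part of the free Lie algebra on $V$. This sequence is polynomial past $2$. By the lemma, it suffices to show that its width is $2i-1$.

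The sequence $\mathbb L_i(\Bbbk^n)$ has the form in (F2), with $B_m=0$ for $m>i$ and $B_i=\mathrm{Lie}_i$. By (F3), its onset is $2i-1$, and it contains $S^{(n-i,i-1,1)}$ for large $n$. In particular, $\mathbb L_i(V)$ has width at most $2i-1$.

Since $\Bbbk^n=V\oplus\mathbf 1$, a complement of $\mathbb L_i(V)$ in $\mathbb L_i(\Bbbk^n)$ embeds in a sum of modules $V^{\otimes j}$ with $j<i$. Every constituent of these has first row longer than $n-i$. Hence $S^{(n-i,i-1,1)}$ occurs in $\mathbb L_i(V)$, and the width is exactly $2i-1$. ∎

## 6. Proof of Theorem E

The case $n\le5$ is [ARS, Thm. 11.15]. Put

$$P_j(t)=\sum_{d\mid j}\mu(d)\,t^{\,j-j/d},$$

where $\mu$ is the Möbius function. Let $A$ be the Orlik–Solomon algebra of the braid matroid. Its character is known ([SW]; see [ARS, §11.2]):

$$\sum_i\operatorname{tr}(g\mid A_i)(-t)^i=\prod_j\ \prod_{k=0}^{m_j(g)-1}\big(P_j(t)-jk\,t^j\big).$$

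By Koszul duality, the series $G(t)=\sum_i\operatorname{tr}(g\mid U^+(n)_i)\,t^i$ is the reciprocal of this polynomial.

For $n\ge6$, choose $g$ with distinct cycle lengths, one of which is $6$. Use the lengths $\{6\}$ for $n=6$, $\{6,5,1\}$ for $n=12$, and $\{6,n-6\}$ otherwise. Then $G=1/\prod_jP_j$, with $j$ running over these lengths.

We claim that $G$ has no pole in $[0,1)$. We have $P_j(0)=1$, and for $t=e^{-u}$ with $u>0$,

$$t^{-j}P_j(t)=\sum_{d\mid j}\mu(d)e^{uj/d}=\sum_{k\ge0}\frac{(ju)^k}{k!}\prod_{p\mid j,\ p\text{ prime}}(1-p^{-k})>0.$$

On the other hand,

$$P_6(t)=(1-t^2)(1+t^2-t^3).$$

The cubic factor has a real root in $(1,2)$, and the product of its roots is $1$. So it has a root of modulus less than $1$. The radius of convergence $\rho$ of $G$ therefore satisfies $0<\rho<1$.

If all but finitely many coefficients of $G$ were nonnegative, Pringsheim's theorem would make $\rho$ a pole of $G$, contradicting the claim. Hence $\operatorname{tr}(g\mid U^+(n)_i)<0$ for infinitely many $i$. Permutation characters are nonnegative, so no positive multiple of these modules is a permutation module. ∎

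## References

- **[ARS]** A. Almousa, V. Reiner, S. Sundaram, *Koszulity, supersolvability, and Stirling representations*, arXiv:2404.10858.
- **[BZ]** A. Björner, G. Ziegler, *Broken circuit complexes: factorizations and generalizations*, J. Combin. Theory Ser. B 51 (1991).
- **[BOR]** E. Briand, R. Orellana, M. Rosas, *The stability of the Kronecker product of Schur functions*, J. Algebra 331 (2011).
- **[CEF]** T. Church, J. Ellenberg, B. Farb, *FI-modules and stability for representations of symmetric groups*, Duke Math. J. 164 (2015).
- **[ER]** N. Early, V. Reiner, *On configuration spaces and Whitehouse's lifts of the Eulerian representations*, arXiv:1808.04007.
- **[GL]** W. Guo, Y. Liu, *Holonomy Lie algebra of a geometric lattice*, arXiv:1908.05826.
- **[HR]** P. Hersh, V. Reiner, *Representation stability for cohomology of configuration spaces in $\mathbf R^d$*, arXiv:1505.04196.
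- **[JP]** M. Jambu, Ş. Papadima, *A generalization of fiber-type arrangements and a new deformation method*, Topology 37 (1998).
- **[Kl]** A. Klyachko, *Lie elements in the tensor algebra*, Siberian Math. J. 15 (1974).
- **[Ko]** T. Kohno, *On the holonomy Lie algebra and the nilpotent completion of the fundamental group of the complement of hypersurfaces*, Nagoya Math. J. 92 (1983).
- **[KM]** A. Kupers, J. Miller, *Representation stability for homotopy groups of configuration spaces*, arXiv:1410.2328.
- **[LLM]** T. Le, C. Lowen, J. McCullough, *Koszul Orlik–Solomon algebras from non-supersolvable arrangements*, arXiv:2609.03836.
- **[Mac]** I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford, 1995.
- **[MPY]** D. Moseley, N. Proudfoot, B. Young, *The Orlik–Terao algebra and the cohomology of configuration space*, arXiv:1603.01189.
- **[Pe]** I. Peeva, *Hyperplane arrangements and linear strands in resolutions*, Trans. Amer. Math. Soc. 355 (2003).
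- **[PP]** A. Polishchuk, L. Positselski, *Quadratic Algebras*, Amer. Math. Soc., 2005.
- **[SW]** S. Sundaram, V. Welker, *Group actions on arrangements of linear subspaces and applications to configuration spaces*, Trans. Amer. Math. Soc. 349 (1997).
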